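\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\mathbf\Phi}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\ob}{\overline\beta}
\newcommand{\cl}{\operatorname{cl}_+}

\begin{document}

\title[The Feng--Huang theorems on the Lyapunov spectrum]
{A short proof of the Feng--Huang theorems on the Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
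Feng and Huang related the topological entropy of the level sets of Lyapunov exponents to measure-theoretic entropy and to pressure, for asymptotically sub-additive potentials over any continuous map of a compact metric space. We give a short proof of their four main theorems, in every dimension and under the original hypotheses. It rests on one observation: near an extreme point of the region under the Legendre transform of the pressure, the Lyapunov exponents of any invariant measure are concentrated. The sub-additive variational principle that we need is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

The purpose of this note is to simplify the proof of the multifractal formalism that Feng and Huang \cite{FH} established for asymptotically sub-additive potentials.

We begin with the setting. Throughout, $T$ is a continuous self-map of a compact metric space $(X,d)$. The sets of invariant and of ergodic Borel probability measures are $\M(X,T)$ and $\E(X,T)$. We write $h_\mu(T)$ for measure-theoretic entropy, $\htop(T,Z)$ for Bowen's entropy of $Z\subseteq X$ (Section \ref{S-2.1}), and $\htop(T)=\htop(T,X)$.

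Let $\Phi=\{\log\phi_n\}_{n\ge1}$, where the functions $\phi_n:X\to[0,\infty)$ are continuous. This \emph{potential} is \emph{sub-additive} if $\phi_{n+m}\le\phi_n\cdot(\phi_m\circ T^n)$ for all $n,m$. It is \emph{asymptotically sub-additive} if for each $\epsilon>0$ some sub-additive $\{\log\psi_n\}$ satisfies
\begin{equation}\label{e-app}
e^{-n\epsilon}\psi_n\le\phi_n\le e^{n\epsilon}\psi_n\quad\text{on $X$, for all large $n$.}
\end{equation}
It is \emph{asymptotically additive} if $\Phi$ and $-\Phi$ both have this property. Put
\begin{gather*}
\lambda_\Phi(x)=\lim_{n\to\infty}\frac{\log\phi_n(x)}n,\qquad
\Phi_*(\mu)=\lim_{n\to\infty}\int\frac{\log\phi_n}{n}\,d\mu,\\
\ob(\Phi)=\lim_{n\to\infty}\max_X\frac{\log\phi_n}{n}.
\end{gather*}
The first limit, when it exists, is the \emph{Lyapunov exponent} at $x$. The second, for $\mu\in\M(X,T)$, and the third always exist in $[-\infty,\infty)$ (Proposition \ref{p-basic}).

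Let $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$. A set is \emph{$(n,\gamma)$-separated} if its distinct points have $d_n$-distance greater than $\gamma$. The \emph{topological pressure} is
\begin{equation}\label{e-press}
P(T,\Phi)=\sup_{\gamma>0}\,\limsup_{n\to\infty}\frac1n\log\sup_D\sum_{x\in D}\phi_n(x),
\end{equation}
with $D$ ranging over the $(n,\gamma)$-separated sets.

Several potentials are no harder to treat than one, so we fix a family $\bP=(\Phi_1,\dots,\Phi_k)$ of asymptotically sub-additive potentials $\Phi_i=\{\log\phi_{n,i}\}$. Let $\lambda_\bP(x)$ and $\bP_*(\mu)$ be the corresponding vectors. Inequalities and limits of vectors are understood coordinatewise, $|\cdot|$ is the maximum norm, $\one=(1,\dots,1)$ and $\R_+=(0,\infty)$. For $\ba\in\R^k$, $\epsilon>0$ and $\bq\in\R^k_+$, set
\begin{align*}
E(\ba)&=\{x:\lambda_\bP(x)=\ba\},&
E(\ba,\epsilon)&=\{x:|\lambda_\bP(x)-\ba|<\epsilon\},\\
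\Omega&=\R^k\cap\bP_*(\M(X,T)),&
H(\ba)&=\sup\{h_\mu(T):\bP_*(\mu)=\ba\},\\
P(\bq)&=P(T,\bq\cdot\bP),&
F(\ba)&=\inf_{\bq\in\R^k_+}\{P(\bq)-\ba\cdot\bq\}.
\end{align*}
Unless otherwise stated, $\mu$ ranges over $\M(X,T)$, and $\sup\emptyset=-\infty$. A measure $\mu$ with $h_\mu(T)+\bq\cdot\bP_*(\mu)=P(\bq)$ is an \emph{equilibrium state} of $\bq\cdot\bP$.

When $P$ is finite and convex, $\partial P(\bt)$ denotes its subdifferential at $\bt$. Thus for $\bt\in\R^k_+$,
\begin{equation}\label{e-sub}
\ba\in\partial P(\bt)\iff F(\ba)=P(\bt)-\ba\cdot\bt .
\end{equation}
The set of extreme points of $\partial P(\bt)$ is $\partial^eP(\bt)$, and $\partial P(U)$, $\partial^eP(U)$ are the unions of these sets over $\bt\in U$. Finally, $\cl(A)$ consists of all limits $\ba$ of sequences $\bb_j\in A$ with $\bb_j\le\ba$. In particular $A\subseteq\cl(A)$.

For Birkhoff averages on a mixing subshift of finite type, the entropy spectrum is the Legendre transform of the pressure (see, e.g., \cite{FFW}). It equals $H$ whenever $T$ has the specification property \cite{TV}. Both statements fail for general systems (Example \ref{ex-1}). The following four theorems, all due to Feng and Huang, describe what remains true.

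\begin{thm}\label{t-1}
Let $k=1$ and $\beta=\ob(\Phi)>-\infty$. Then $E(\beta)\ne\emptyset$ and
$$
\htop(T,E(\beta))=H(\beta)=\sup\{h_\mu(T):\mu\in\E(X,T),\ \Phi_*(\mu)=\beta\}.
$$
\end{thm}

Infinite entropy is allowed in Theorem \ref{t-1}, but not in the next two results.

\begin{thm}\label{t-2}
Suppose that
\begin{equation}\label{e-hyp}
\htop(T)<\infty\quad\text{and}\quad\ob(\Phi_1+\dots+\Phi_k)>-\infty .
\end{equation}
Then $P$ is finite, convex and continuous on $\R^k_+$, and the following hold.
\begin{itemize}
\item[(i)] If $\ba\in\cl(\partial^eP(\R^k_+))$, then
$\lim_{\epsilon\to0}\htop(T,E(\ba,\epsilon))=F(\ba)$.
\item[(ii)] If $\ba\in\cl(\partial P(\R^k_+))$, then
$$\lim_{\epsilon\to0}\,\sup\{h_\mu(T):|\bP_*(\mu)-\ba|<\epsilon\}=F(\ba).$$
\item[(iii)] If $\ba\in\partial P(\R^k_+)$ lies in the relative interior of $\Omega$, then $H(\ba)=F(\ba)$.
\end{itemize}
\end{thm}

Semi-continuity of the entropy removes the need for $\epsilon$.

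\begin{thm}\label{t-3}
Suppose that \eqref{e-hyp} holds and that $\mu\mapsto h_\mu(T)$ is upper semi-continuous.
\begin{itemize}
\item[(i)] If $\ba\in\partial^eP(\R^k_+)$, then $E(\ba)\neq\emptyset$ and $\htop(T,E(\ba))=F(\ba)$.
\item[(ii)] If $\ba\in\cl(\partial P([\delta,\infty)^k))$ for some $\delta>0$, then $H(\ba)=F(\ba)$, and the supremum defining $H(\ba)$ is attained.
\item[(iii)] If $\bt\in\R^k_+$ and $\bt\cdot\bP$ has exactly one equilibrium state $\mu_\bt$, then $\mu_\bt$ is ergodic, $P'(\bt)$ exists and equals $\bP_*(\mu_\bt)$, and $E(P'(\bt))$ is a non-empty set of entropy $h_{\mu_\bt}(T)$.
\end{itemize}
\end{thm}

For asymptotically additive potentials, $P$ is defined on all of $\R^k$, and we put $\widetilde F(\ba)=\inf_{\bq\in\R^k}\{P(\bq)-\ba\cdot\bq\}$. Let $G_\mu$ be the set of $x$ with $\frac1n\sum_{i<n}\delta_{T^ix}\to\mu$. The system is \emph{saturated} if, for every invariant $\mu$, the set $G_\mu$ is non-empty and has entropy $h_\mu(T)$.

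\begin{thm}\label{t-4}
Let $\Phi_1,\dots,\Phi_k$ be asymptotically additive. Then $\Omega$ is compact and convex, and the following hold.
\begin{itemize}
\item[(i)] If $E(\ba)\ne\emptyset$, then $\ba\in\Omega$.
\item[(ii)] If $\htop(T)<\infty$, then $P$ is finite and convex on $\R^k$, and
$$\ba\in\Omega\iff\widetilde F(\ba)>-\infty\iff\widetilde F(\ba)\ge0.$$
\item[(iii)] If $\htop(T)<\infty$ and $\mu\mapsto h_\mu(T)$ is upper semi-continuous, then $H=\widetilde F$ on $\Omega$. Moreover, $E(\ba)$ is a non-empty set of entropy $\widetilde F(\ba)$ for $\ba\in\partial^eP(\R^k)$ and, when $k=1$, also for the two values $P'(\pm\infty):=\lim_{q\to\pm\infty}P(q)/q$.
\item[(iv)] If $(X,T)$ is saturated, then $E(\ba)$ is a non-empty set of entropy $H(\ba)$ for every $\ba\in\Omega$.
\end{itemize}
\end{thm}

Theorems \ref{t-1}, \ref{t-2} and \ref{t-3} are Theorems 1.1, 4.2 and 4.8 of \cite{FH}. The last two contain Theorems 1.2 and 1.3 of \cite{FH} as the case $k=1$ (Remark \ref{r-one}). Theorem \ref{t-4} contains Theorems 1.4 and 5.2 of \cite{FH} (Remark \ref{r-quot}).

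The original proof starts from the sub-additive variational principle of Cao, Feng and Huang \cite{CFH} and then divides. Theorem \ref{t-2}(i) is proved first at points where $P$ is differentiable, and is extended by means of Straszewicz's theorem and almost everywhere differentiability. Parts (ii) and (iii) use the theorems of Minkowski and Carath\'eodory and convex biconjugates. Theorem \ref{t-3} needs a formula for the subdifferential of a supremum, followed by the Krein--Milman theorem. That argument is run again for Theorem \ref{t-4}.

Here one argument replaces all of these. We consider the region $K\subseteq\R^{k+1}$ under the graph of $F$. A single separating hyperplane shows that each point of $K$ is dominated, in the limit, by pairs $(\bP_*(\mu_j),h_{\mu_j}(T))$ (Lemma \ref{l-dual}). If the point $(\ba,F(\ba))$ is extreme in $K$, then $\mu_j$ must give almost full mass to $E(\ba,\epsilon)$. Otherwise, conditioning $\mu_j$ on an invariant set would split that point (Lemma \ref{l-conc}). This gives Theorem \ref{t-2}(i), and Theorem \ref{t-3}(i) is the case of a constant sequence. Theorem \ref{t-4} follows by passing to the family $(\bP,-\bP)$.

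We quote no result from \cite{FH} or \cite{CFH}. Apart from elementary facts, the inputs are Kingman's theorem and the two classical properties of entropy in Proposition \ref{p-ent}, all of which the original proof also uses. The method applies at every extreme point of $K$, which is slightly more than the theorems assert (Example \ref{ex-2}).

\begin{re}
We record the related work and the ideas that we borrow.
\begin{itemize}
\item[(i)] Climenhaga \cite{Cli} independently derived the formalism for Birkhoff averages from differentiability of the pressure and existence of equilibrium states. Cuneo \cite{Cun} reduced asymptotically additive potentials to additive ones. His reduction does not cover sub-additive potentials, and we do not use it. See \cite{Bar} for an exposition of the non-additive theory, and \cite{Moh} for typical matrix cocycles.
\item[(ii)] For exact equilibrium states, the proof of \cite[Theorem 4.8]{FH} already uses the fact that an extreme subgradient cannot be split. Lemma \ref{l-conc} is an approximate form of this, in the spirit of the results of Bauer and Milman on extreme points \cite[Section 1]{Phe}. The link between strict concavity and concentration is familiar from the equivalence of ensembles \cite{EHT}.
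\item[(iii)] The preparatory material is standard. Lemma \ref{l-mis} is Misiurewicz's argument \cite{Mis}, which gives the upper bound for the pressure as in \cite{CFH}. Proposition \ref{p-basic} and Corollary \ref{c-up}(i) appear in \cite{FH}, and the block estimate in the appendix is a form of \cite[Lemma 2.2]{CFH}. Our lower bound for the pressure is related to the measure-theoretic pressure of \cite{CHZ}.
\end{itemize}
\end{re}

Section \ref{S-2} collects the preliminaries. Section \ref{S-3} gives the upper bounds, the variational principle and the description of $K$. Theorems \ref{t-1}--\ref{t-3} are proved in Section \ref{S-4}, and Theorem \ref{t-4} in Section \ref{S-5}. Section \ref{S-6} has two examples, and Appendix \ref{A} verifies the basic properties of potentials.

\section{Preliminaries}\label{S-2}

\subsection{Topological entropy}\label{S-2.1}
Let $B_n(x,\gamma)$ be the open $d_n$-ball. For $Z\subseteq X$, let $\htop(T,Z,\gamma)$ be the infimum of those $s>0$ for which $Z$ has countable covers $\{B_{n_i}(x_i,\gamma)\}$ with $\sum_ie^{-sn_i}$ arbitrarily small. Bowen's entropy is $\htop(T,Z)=\sup_{\gamma>0}\htop(T,Z,\gamma)$. It is non-negative and monotone in $Z$.

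\begin{pro}\label{p-ent}
Let $\mu\in\M(X,T)$.
\begin{itemize}
\item[(i)] {\rm(Bowen \cite[Theorem 1]{Bow}; see also \cite{Pes}.)} If $\mu(Z)=1$, then $h_\mu(T)\le\htop(T,Z)$.
\item[(ii)] {\rm(\cite[Theorems 8.1 and 8.4]{Wal}.)} Entropy is affine on $\M(X,T)$. If $\mu=\int\theta\,dm(\theta)$ is the ergodic decomposition, then $h_\mu(T)=\int h_\theta(T)\,dm(\theta)$.
\end{itemize}
\end{pro}

\subsection{Orbit limits}
Let $\nu_j$ be Borel probability measures and let $n_j\to\infty$. An \emph{orbit limit} of $(\nu_j,n_j)$ is a weak$^*$ accumulation point of the measures
$$\bar\nu_j=\frac1{n_j}\sum_{i=0}^{n_j-1}\nu_j\circ T^{-i}.$$
Orbit limits exist and are invariant. For finitely supported $\nu$, write $S(\nu)=-\sum_x\nu\{x\}\log\nu\{x\}$.

\begin{lem}[Misiurewicz]\label{l-mis}
Fix $\gamma>0$. If each $\nu_j$ is carried by an $(n_j,\gamma)$-separated set, then every orbit limit $\mu$ satisfies $h_\mu(T)\ge\liminf_jS(\nu_j)/n_j$.
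\end{lem}

\begin{proof}
We may assume that $\bar\nu_j\to\mu$. Take a finite Borel partition $\xi$ into sets of diameter less than $\gamma$ with $\mu$-null boundaries. Let $S_m(\nu)$ be the Shannon entropy of $\bigvee_{i<m}T^{-i}\xi$ with respect to $\nu$. By separation, $S(\nu_j)=S_{n_j}(\nu_j)$.

Cut $\{0,\dots,n_j-1\}$ into blocks of length $m$ that start in a given residue class modulo $m$. At most $2m$ indices are left over. Sub-additivity of entropy, an average over the $m$ classes, and concavity give
$$
S(\nu_j)-2m\log\#\xi\le\frac1m\sum_{i=0}^{n_j-1}S_m(\nu_j\circ T^{-i})\le\frac{n_j}mS_m(\bar\nu_j).
$$
Since the boundaries are null, $S_m(\bar\nu_j)\to S_m(\mu)$. Divide by $n_j$, let $j\to\infty$, and then let $m\to\infty$.
\end{proof}

\subsection{Lyapunov exponents}
The following facts are proved in Appendix \ref{A}.

\begin{pro}\label{p-basic}
Let $\Phi$ be asymptotically sub-additive.
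\begin{itemize}
\item[(i)] For $\mu\in\M(X,T)$, the exponent $\lambda_\Phi$ exists and equals $\lambda_\Phi\circ T$ $\mu$-almost everywhere, and $\Phi_*(\mu)=\int\lambda_\Phi\,d\mu\in[-\infty,\infty)$.
\item[(ii)] $\Phi_*$ is affine and upper semi-continuous.
\item[(iii)] If $\mu$ is an orbit limit of $(\nu_j,n_j)$, then
$\Phi_*(\mu)\ge\liminf_j\frac1{n_j}\int\log\phi_{n_j}\,d\nu_j$.
\item[(iv)] $\ob(\Phi)$ exists and equals $\max_\mu\Phi_*(\mu)$.
\end{itemize}
\end{pro}

\section{The thermodynamic formalism and the Legendre transform}\label{S-3}

We first deduce the upper bounds and the variational principle from one covering argument. Write $\bff_n=(\log\phi_{n,1},\dots,\log\phi_{n,k})$.

\begin{lem}\label{l-count}
Let $\emptyset\ne Z\subseteq E(\ba,\epsilon)$ and $s<\htop(T,Z,2\gamma)$. For infinitely many $n$, there is an $(n,\gamma)$-separated set of at least $e^{sn}$ points on which $\bff_n\ge n(\ba-\epsilon\one)$.
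\end{lem}

\begin{proof}
Let $D_n$ be a maximal $(n,\gamma)$-separated subset of $\{\bff_n\ge n(\ba-\epsilon\one)\}$. Each point of $Z$ lies in the latter set for all large $n$. So $D_n\ne\emptyset$ eventually, which settles the case $s\le0$. Also, for every $N$, the balls $B_n(x,2\gamma)$ with $n\ge N$ and $x\in D_n$ cover $Z$. If $s>0$ and $\#D_n<e^{sn}$ for all large $n$, then $\sum_{n\ge N}\#D_n\,e^{-s'n}\to0$ for each $s'>s$. This gives $\htop(T,Z,2\gamma)\le s$, a contradiction.
\end{proof}

\begin{cor}\label{c-up}
Let $\ba\in\R^k$, $\epsilon>0$ and $\bq\in\R^k_+$.
\begin{itemize}
\item[(i)] If $E(\ba,\epsilon)\ne\emptyset$, then $\htop(T,E(\ba,\epsilon))\le P(\bq)-\bq\cdot(\ba-\epsilon\one)$.
\item[(ii)] If $E(\ba)\ne\emptyset$, then $\htop(T,E(\ba))\le\sup\{h_\mu(T):\bP_*(\mu)\ge\ba\}$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), insert the sets given by Lemma \ref{l-count} into \eqref{e-press}.

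For (ii), let $s<\htop(T,E(\ba),2\gamma)$. Apply the lemma with $Z=E(\ba)$ and $\epsilon=1/j$ to get an $(n_j,\gamma)$-separated set with $n_j\ge j$. Let $\nu_j$ be the uniform measure on it. By Lemma \ref{l-mis} and Proposition \ref{p-basic}(iii), an orbit limit $\mu$ has $h_\mu(T)\ge s$ and $\bP_*(\mu)\ge\ba$.
\end{proof}

For the rest of this section we assume \eqref{e-hyp}, and we put
$$z(\mu)=(\bP_*(\mu),h_\mu(T)).$$
The map $z$ is affine and bounded above. By Proposition \ref{p-basic}(iv), applied to $\sum_i\Phi_i$, the vector $z(\mu)$ is finite for at least one $\mu$.

\begin{pro}[Variational principle; cf. \cite{CFH}]\label{p-vp}
For $\bq\in\R^k_+$,
\begin{equation}\label{e-vp}
P(\bq)=\sup_\mu\{h_\mu(T)+\bq\cdot\bP_*(\mu)\}=\sup_\mu\,(\bq,1)\cdot z(\mu).
\end{equation}
In particular, $P$ is finite and convex, hence continuous, on $\R^k_+$.
\end{pro}

\begin{proof}
Let $\mu$ be ergodic. If $\ba=\bP_*(\mu)$ is finite, then $\mu(E(\ba))=1$. Proposition \ref{p-ent}(i) and Corollary \ref{c-up}(i) then give $h_\mu(T)+\bq\cdot\bP_*(\mu)\le P(\bq)$. This inequality is trivial if $\ba$ has an entry $-\infty$. It extends to all invariant $\mu$ by the ergodic decomposition, using Propositions \ref{p-ent}(ii) and \ref{p-basic}(i).

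Conversely, let $s<P(\bq)$. There are $\gamma>0$, $n_j\to\infty$ and $(n_j,\gamma)$-separated sets $D_j$ such that $W_j:=\sum_{x\in D_j}e^{\bq\cdot\bff_{n_j}(x)}\ge e^{sn_j}$. Let $\nu_j$ give mass $e^{\bq\cdot\bff_{n_j}(x)}/W_j$ to each $x\in D_j$. Then
$$S(\nu_j)+\int\bq\cdot\bff_{n_j}\,d\nu_j=\log W_j\ge sn_j .$$
Pass to a subsequence along which both terms on the left, divided by $n_j$, converge in the extended reals. By Lemma \ref{l-mis} and Proposition \ref{p-basic}(iii) for $\bq\cdot\bP$, an orbit limit satisfies $h_\mu(T)+\bq\cdot\bP_*(\mu)\ge s$.
\end{proof}

Now consider the closed convex set
\begin{align*}
K&=\{(\ba,r)\in\R^k\times\R:r\le F(\ba)\}\\
&=\{w\in\R^{k+1}:(\bq,1)\cdot w\le P(\bq)\text{ for all }\bq\in\R^k_+\}.
\end{align*}
It contains every finite $z(\mu)$. It is also \emph{downward closed}: lowering the coordinates of a point of $K$ gives a point of $K$.

\begin{lem}\label{l-dual}
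For each $w\in K$ there are $\mu_j\in\M(X,T)$ with
\begin{equation}\label{e-dom}
\liminf_{j\to\infty}z(\mu_j)\ge w .
\end{equation}
If the entropy map is upper semi-continuous, the sequence can be taken constant.
\end{lem}

\begin{proof}
The set $K_0=\{u\in\R^{k+1}:u\le z(\mu)\text{ for some }\mu\}$ is non-empty, convex, downward closed and bounded above. We must show that $w$ lies in its closure. If not, some vector $v$ satisfies $v\cdot w>\sup_{u\in K_0}v\cdot u$. Since $K_0$ is downward closed, $v\ge0$. Since $K_0$ is bounded above, the strict inequality survives a small increase of all the entries of $v$. After rescaling, we may therefore take $v=(\bq,1)$ with $\bq\in\R^k_+$. By \eqref{e-vp}, $(\bq,1)\cdot w>P(\bq)$, which contradicts $w\in K$.

If entropy is upper semi-continuous, then so is each coordinate of $z$. Any accumulation point $\mu$ of $(\mu_j)$ then has $z(\mu)\ge w$.
\end{proof}

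\begin{lem}\label{l-face}
Let $\bt\in\R^k_+$, $\ba\in\partial P(\bt)$ and $w=(\ba,F(\ba))$.
\begin{itemize}
\item[(i)] If \eqref{e-dom} holds, then $z(\mu_j)\to w$. In particular, $F(\ba)\ge0$.
\item[(ii)] If $\ba\in\partial^eP(\bt)$, then $w$ is an extreme point of $K$.
\end{itemize}
\end{lem}

\begin{proof}
We have $(\bt,1)\cdot z(\mu_j)\le P(\bt)=(\bt,1)\cdot w$, and all entries of $(\bt,1)$ are positive. This gives (i). By \eqref{e-sub}, the supporting hyperplane $\{u:(\bt,1)\cdot u=P(\bt)\}$ meets $K$ in the face $\{(\bb,P(\bt)-\bb\cdot\bt):\bb\in\partial P(\bt)\}$. This face is an affine copy of $\partial P(\bt)$, and its extreme points are extreme in $K$. This gives (ii).
\end{proof}

\section{Multifractal formalism in the asymptotically sub-additive case}\label{S-4}

\subsection{Proof of Theorem \ref{t-1}}
We have $\lambda_\Phi\le\beta$ wherever $\lambda_\Phi$ exists. Hence the conditions $\Phi_*(\mu)\ge\beta$, $\Phi_*(\mu)=\beta$ and $\mu(E(\beta))=1$ are equivalent. Some $\mu$ satisfies them by Proposition \ref{p-basic}(iv), so $E(\beta)\ne\emptyset$. Proposition \ref{p-ent}(i) and Corollary \ref{c-up}(ii) now give $\htop(T,E(\beta))=H(\beta)$. The condition $\mu(E(\beta))=1$ passes to almost every ergodic component of $\mu$. So by Proposition \ref{p-ent}(ii), the ergodic measures give the same supremum. \qed

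\subsection{Concentration at extreme points}
Assume \eqref{e-hyp} for the rest of this section. The next lemma is the main step.

\begin{lem}\label{l-conc}
Let $w=(\ba,F(\ba))$ be an extreme point of $K$, and let $(\mu_j)$ satisfy \eqref{e-dom}. Then $\mu_j(E(\ba,\epsilon))\to1$ for every $\epsilon>0$.
\end{lem}

\begin{proof}
Suppose not. Then one of the $2k$ sets
$$\{\lambda_{\Phi_i}\ge a_i+\epsilon\},\qquad\{-\infty\le\lambda_{\Phi_i}\le a_i-\epsilon\},$$
call it $B$, has $\mu_j(B)\ge p$ along a subsequence, for some fixed $p\in(0,1)$. Since $B$ is invariant modulo $\mu_j$, the measure $\mu_j'=\mu_j(\,\cdot\mid B)$ is invariant, and $p\mu_j'\le\mu_j$. Thus $\mu_j=p\mu_j'+(1-p)\mu_j''$ with $\mu_j''\in\M(X,T)$, and
$$z(\mu_j)=p\,z(\mu_j')+(1-p)\,z(\mu_j'').$$
The left side is eventually bounded below, and $z$ is bounded above. So both terms on the right are eventually bounded. Along a further subsequence, $z(\mu'_j)\to w'\in K$ and $z(\mu_j'')\to w''\in K$, with $pw'+(1-p)w''\ge w$. We can lower $w''$ within $K$ until equality holds. As $w$ is extreme, $w'=w$.

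But $(\Phi_i)_*(\mu_j')$ is the average of $\lambda_{\Phi_i}$ over $B$, so it differs from $a_i$ by at least $\epsilon$. This is a contradiction.
\end{proof}

\begin{pro}\label{p-main}
Let $(\ba,F(\ba))$ be an extreme point of $K$.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, $E(\ba,\epsilon)$ is non-empty and has entropy at least $F(\ba)$.
\item[(ii)] If the entropy map is upper semi-continuous, then $E(\ba)$ is non-empty and has entropy $F(\ba)$.
\end{itemize}
\end{pro}

\begin{proof}
Take $(\mu_j)$ from Lemma \ref{l-dual} and let $Z=E(\ba,\epsilon)$. Then $\mu_j(Z)\to1$ by Lemma \ref{l-conc}. Condition $\mu_j$ on $Z$ and on its complement. Proposition \ref{p-ent} gives
$$h_{\mu_j}(T)\le\mu_j(Z)\,\htop(T,Z)+(1-\mu_j(Z))\,\htop(T),$$
and (i) follows on letting $j\to\infty$.

In (ii) we can take $\mu_j=\mu$ for all $j$. Then $\mu(E(\ba,\epsilon))=1$ for all $\epsilon$, so $\mu(E(\ba))=1$ and $\htop(T,E(\ba))\ge h_\mu(T)\ge F(\ba)$. Corollary \ref{c-up}(i) gives the opposite inequality.
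\end{proof}

\subsection{Proof of Theorem \ref{t-2}}
The assertions about $P$ are in Proposition \ref{p-vp}.

(i) Given $\epsilon>0$, choose $\bb\in\partial^eP(\R^k_+)$ with $\bb\le\ba$ and $|\bb-\ba|<\epsilon/2$. Then $F(\bb)\ge F(\ba)$ and $E(\ba,\epsilon)\supseteq E(\bb,\epsilon/2)$. By Lemma \ref{l-face}(ii), Proposition \ref{p-main}(i) and Corollary \ref{c-up}(i),
$$F(\ba)\le\htop(T,E(\ba,\epsilon))\le P(\bq)-\bq\cdot(\ba-\epsilon\one)\qquad(\bq\in\R^k_+).$$
Let $\epsilon\to0$ and take the infimum over $\bq$.

(ii) Choose $\bb\in\partial P(\R^k_+)$ in the same way. Lemmas \ref{l-dual} and \ref{l-face}(i) give measures with $z(\mu_j)\to(\bb,F(\bb))$. Together with \eqref{e-vp}, this yields
$$F(\ba)\le\sup\{h_\mu(T):|\bP_*(\mu)-\ba|<\epsilon\}\le P(\bq)-\bq\cdot(\ba-\epsilon\one),$$
and we conclude as before.

(iii) By \eqref{e-vp}, $H\le F$. Take $\mu_j$ with $z(\mu_j)\to(\ba,F(\ba))$, fix $p\in(0,1)$, and define $\bb_j$ by $\ba=p\,\bP_*(\mu_j)+(1-p)\bb_j$. The points $\bb_j$ lie in the affine hull of $\Omega$ and tend to $\ba$. So for large $j$ we have $\bb_j=\bP_*(\nu_j)$ with $\nu_j$ invariant. The measure $p\mu_j+(1-p)\nu_j$ shows that $H(\ba)\ge p\,h_{\mu_j}(T)$. Let $j\to\infty$ and then $p\to1$. \qed

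\subsection{Proof of Theorem \ref{t-3}}
(i) Combine Lemma \ref{l-face}(ii) with Proposition \ref{p-main}(ii).

(ii) Let $\bb_j\to\ba$, where $\bb_j\le\ba$, $\bb_j\in\partial P(\bt_j)$ and $\bt_j\ge\delta\one$. As an infimum of continuous functions, $F$ is upper semi-continuous. Hence $F(\ba)\ge\limsup_jF(\bb_j)\ge0$. By Lemma \ref{l-dual}, some $\mu$ has $\bP_*(\mu)\ge\ba$ and $h_\mu(T)\ge F(\ba)$. Now
\begin{align*}
\delta\,|\bP_*(\mu)-\ba|&\le\bt_j\cdot(\bP_*(\mu)-\bb_j)\\
&\le P(\bt_j)-h_\mu(T)-\bt_j\cdot\bb_j\le F(\bb_j)-F(\ba).
\end{align*}
Letting $j\to\infty$ gives $\bP_*(\mu)=\ba$. Since $H\le F$, we get $h_\mu(T)=H(\ba)=F(\ba)$.

(iii) The set $\partial P(\bt)$ is non-empty. For each $\ba$ in it, part (ii) gives $\mu$ with $z(\mu)=(\ba,P(\bt)-\ba\cdot\bt)$. This $\mu$ is an equilibrium state, so $\mu=\mu_\bt$. Hence $\partial P(\bt)=\{\bP_*(\mu_\bt)\}$, so $P$ is differentiable at $\bt$, and (i) gives the claim about $E(P'(\bt))$. If $\mu_\bt$ is a proper convex combination of two invariant measures, then both are equilibrium states by \eqref{e-vp}, and so both equal $\mu_\bt$. Therefore $\mu_\bt$ is ergodic. \qed

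\begin{re}\label{r-one}
Let $k=1$ and $\beta=\ob(\Phi)$. By \eqref{e-vp}, $q\beta\le P(q)\le q\beta+\htop(T)$, so $P'(\infty)=\beta$. We have $\partial P(t)=[P'(t-),P'(t+)]$, and the two end points increase to $\beta$ as $t\to\infty$. Consequently
$$\beta\in\cl(\partial^eP(\R_+))\quad\text{and}\quad[P'(t-),\beta]\subseteq\cl(\partial P([t,\infty))).$$
The open interval $(P'(0+),\beta)$, where $P'(0+)=\lim_{t\to0+}P'(t-)$, consists of subgradients. By Theorem \ref{t-2}(ii) it lies in the closure of the interval $\Omega$, and hence in the interior of $\Omega$. So all the values treated in \cite[Theorems 1.2 and 1.3]{FH} are covered above.
\end{re}

\section{Multifractal formalism in the asymptotically additive case}\label{S-5}

\begin{proof}[Proof of Theorem \ref{t-4}]
By Proposition \ref{p-basic} for $\pm\Phi_i$, the affine map $\bP_*$ is finite and continuous. So $\Omega$ is compact and convex.

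We apply the preceding results to the $2k$ potentials $\widehat\bP=(\bP,-\bP)$, whose sum is zero. A hat marks the objects attached to this family. The inequality $\widehat\bP_*(\mu)\ge(\ba,-\ba)$ means that $\bP_*(\mu)=\ba$. Every vector in $\R^k$ is a difference of two vectors in $\R^k_+$, and
$$
\widehat P(\bq,\bq')=P(\bq-\bq'),\qquad\widehat F(\ba,-\ba)=\widetilde F(\ba),\qquad\widehat E(\ba,-\ba)=E(\ba).
$$

(i) If $E(\ba)\ne\emptyset$, then Corollary \ref{c-up}(ii) for $\widehat\bP$ gives
\begin{equation}\label{e-H}
0\le\htop(T,E(\ba))\le H(\ba).
\end{equation}
In particular, $\ba\in\Omega$.

(ii) By Proposition \ref{p-vp} for $\widehat\bP$, formula \eqref{e-vp} holds for all $\bq\in\R^k$. So $P$ is finite and convex, and $\widetilde F\ge H\ge0$ on $\Omega$. If $\widetilde F(\ba)>-\infty$, then Lemma \ref{l-dual} for $\widehat\bP$ gives $\mu_j$ with $\bP_*(\mu_j)\to\ba$ and $\liminf_jh_{\mu_j}(T)\ge\widetilde F(\ba)$. Since $\Omega$ is closed, $\ba\in\Omega$.

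(iii) The sequence just found can now be taken constant, so $H=\widetilde F$ on $\Omega$. The function $\widehat P$ is constant in all directions $(v,v)$, so its subgradients have the form $(\bb,-\bb)$. It follows that
$$\partial\widehat P(\bt,\bt')=\{(\bb,-\bb):\bb\in\partial P(\bt-\bt')\}.$$
Theorem \ref{t-3}(i) for $\widehat\bP$ thus proves the claim for $\ba\in\partial^eP(\R^k)$. For $k=1$ we have $P'(\pm\infty)=\pm\ob(\pm\Phi)$. At these values the claim follows from Theorem \ref{t-1} for $\pm\Phi$, together with $H=\widetilde F$.

(iv) Let $\bP_*(\mu)=\ba$ and $x\in G_\mu$. Then $\mu$ is an orbit limit of $(\delta_x,n_j)$ for every sequence $n_j\to\infty$. By Proposition \ref{p-basic}(iii) for $\pm\Phi_i$, we get $x\in E(\ba)$. So $E(\ba)$ contains the non-empty set $G_\mu$, whose entropy is $h_\mu(T)$. Take the supremum over $\mu$ and use \eqref{e-H}.
\end{proof}

\begin{re}\label{r-quot}
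Theorem 5.2 of \cite{FH} concerns the set where $\log\phi_{n,i}/\log\psi_{n,i}\to a_i$ for all $i$. There the $\Psi_i=\{\log\psi_{n,i}\}$ are also asymptotically additive, and $\psi_{n,i}\ge C(1+\delta)^n$ with $C,\delta>0$. For large $n$, the functions $\frac1n\log\psi_{n,i}$ lie between two positive constants. So the set in question is the level set at $\mathbf 0$ of the family $(\Phi_i-a_i\Psi_i)_{i=1}^k$. The four assertions of that theorem follow from Theorem \ref{t-4} for this family at $\mathbf 0$.
\end{re}

\section{Examples}\label{S-6}

The first example shows that extremality cannot be dropped from Proposition \ref{p-main}. The second gives a value that the proposition covers but Theorems \ref{t-2} and \ref{t-3} in general do not.

\begin{ex}\label{ex-1}
Let $X$ be the disjoint union of a full shift on two symbols and a fixed point. Let $\phi_n=1$ on the shift and $\phi_n=e^n$ at the point. Then $P(q)=\max\{\log2,q\}$ and $\partial P(\log2)=[0,1]$. The extreme points of $K$ are $(0,\log2)$ and $(1,0)$. For $0<a<1$ we have $F(a)=H(a)=(1-a)\log2>0$, yet $E(a,\epsilon)$ is empty for small $\epsilon$.
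\end{ex}

\begin{ex}\label{ex-2}
Let $k=1$, assume \eqref{e-hyp}, and suppose that $\alpha=P'(0+)$ is finite. The horizontal line at height $P(0+)$ supports $K$ and meets it in $(-\infty,\alpha]\times\{P(0+)\}$. So $(\alpha,P(0+))$ is extreme in $K$. If the entropy map is upper semi-continuous, then $E(\alpha)$ is non-empty and has entropy $P(0+)$.
\end{ex}

\appendix
\section{Basic properties of asymptotically sub-additive potentials}\label{A}

\begin{proof}[Proof of Proposition \ref{p-basic}]
Write $f_n=\log\phi_n$. If $\Phi$ is sub-additive, then (i) is Kingman's theorem \cite[Theorem 10.1]{Wal}, because $f_1$ is bounded above. In general, let $\Psi=\{\log\psi_n\}$ satisfy \eqref{e-app}. Almost everywhere, the upper and lower limits of $f_n/n$ lie between $\lambda_\Psi-\epsilon$ and $\lambda_\Psi+\epsilon$. Those of $\frac1n\int f_n\,d\mu$ lie between $\Psi_*(\mu)-\epsilon$ and $\Psi_*(\mu)+\epsilon$. Letting $\epsilon\to0$ along a sequence proves (i). It follows that $\Phi_*$ is affine.

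We claim that for each real $r>\Phi_*(\mu)$ there is a continuous $g:X\to\R$ with
\begin{equation}\label{e-maj}
\int g\,d\mu<r\quad\text{and}\quad f_n\le\sum_{i=0}^{n-1}g\circ T^i\ \text{ on $X$, for all large }n .
\end{equation}
By \eqref{e-app} it is enough to treat sub-additive $\Phi$, since a small constant can be added to $g$. After subtracting $cn$ from $f_n$ for a suitable $c$, we may assume that every $f_n\le0$. Choose $m$, and then $R>0$, so that the continuous function $u=\max\{f_m/m,-R\}$ has $\int u\,d\mu<r$. Cut $\{0,\dots,n-1\}$ into blocks as in Lemma \ref{l-mis}, and discard the non-positive terms from the incomplete blocks. Averaging over the $m$ residue classes gives
$$f_n\le\frac1m\sum_{i=0}^{n-m}f_m\circ T^i\le\sum_{i=0}^{n-1}u\circ T^i+mR\qquad(n\ge2m).$$
So $g=u+\eta$ satisfies \eqref{e-maj} for small $\eta>0$.

By \eqref{e-maj}, $\Phi_*(\nu)\le\int g\,d\nu<r$ for all invariant $\nu$ near $\mu$. This proves (ii). In the setting of (iii), we have $\frac1{n_j}\int f_{n_j}\,d\nu_j\le\int g\,d\bar\nu_j<r$ for infinitely many $j$. This proves (iii).

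Finally, $\Phi_*(\mu)\le\liminf_n\frac1n\max f_n$ for every invariant $\mu$. Choose $n_j$ along which $\frac1n\max f_n$ tends to its upper limit, and let $\nu_j$ be the Dirac mass at a maximum point of $f_{n_j}$. By (iii), an orbit limit $\mu$ has $\Phi_*(\mu)\ge\limsup_n\frac1n\max f_n$. This proves (iv).
\end{proof}

\end{document}
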